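\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}
\setlist[enumerate]{nosep,label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\Occ}{\operatorname{Occ}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Query}{\mathsf{Query}}
\newcommand{\Update}{\mathsf{Update}}
\newcommand{\Exists}{\mathsf{Exists}}

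\title{The Dynamic $k$-Edit Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pattern matching with edits asks for the fragments of a length-$n$ text that are within edit distance $k$ of a length-$m$ pattern. We study its dynamic version for $n\le 2m$: an update substitutes one letter, and a query asks whether such a fragment starts at a given position. For the Hamming distance, Clifford et al.\ achieved $\tO(k)$ update time with $\tO(1)$ query time. The edit distance of two whole strings, if at most $k$, can likewise be maintained in $\tO(k)$ time per update.

We show that dynamic pattern matching with edits is much harder than either of these problems. Conditioned on the 4-Orthogonal Vectors conjecture, query time $k^{1-\Omega(1)}$ forces update time $\min(m,k^{5/2})^{1-o(1)}$. The same bound applies to maintaining whether the pattern has any approximate occurrence. An $\tO(m)$ update time is achievable without any threshold, so this settles the complexity of both tasks for all $k\ge m^{2/5}$. More generally, we prove a trade-off between the update and query times. It implies that some operation must take $\min(m,k^{5/3})^{1-o(1)}$ time, which is optimal for $k\ge m^{3/5}$. The lower bounds hold for a constant alphabet, a static text, amortized running times, and arbitrary polynomial-time initialization.
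\end{abstract}

\section{Introduction}

In approximate pattern matching, we look for the fragments of a text $T$ of length $n$ whose distance to a pattern $P$ of length $m$ is at most a threshold $k$. A small threshold makes the static problem much easier. This paper asks how much it helps when the strings change.

For the Hamming distance, it helps a great deal. Following earlier work on the problem without a threshold~\cite{CGLS}, Clifford, Gawrychowski, Kociumaka, Martin, and Uzna\'nski~\cite{CGKMU} introduced the dynamic $k$-mismatch problem. There, $n\le 2m$, an update substitutes a letter, and a query concerns one position of the text. They obtained $\tO(k)$ update time with $\tO(1)$ query time.\footnote{The $\tO(\cdot)$ notation hides factors polylogarithmic in $n$. We write $[a\dd b)$ for $\{i\in\mathbb{Z}: a\le i<b\}$.} Their data structure runs an $\tO(k^2)$-time static algorithm~\cite{CKW20} once every $k$ updates and repairs the answers in between.

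For the edit distance, the static problem has a long history. The $\Oh(nk)$-time algorithm of Landau and Vishkin~\cite{LV} was followed by running times of $\Oh(n+\frac nm k^4)$~\cite{CH}, $\tO(n+\frac nm k^{3.5})$~\cite{CKW22} and, very recently, $\tO(n+\frac nm k^3)$~\cite{Koc}. The known conditional lower bound is quadratic in $k$~\cite{BI,CKW22}. On the dynamic side, the edit distance of two whole strings can be maintained in $\tO(n)$ time per update~\cite{CKM}, or in $\tO(k)$ time if it is at most $k$~\cite{GK}.

We consider the \emph{dynamic $k$-edit problem}, which is the problem of~\cite{CGKMU} with the edit distance in place of the Hamming distance. Known tools give two solutions. One has $\tO(1)$ update time and $\tO(k^2)$ query time. The other has $\tO(\min(m,k^3))$ update time and $\tO(1)$ query time. The lower bound inherited from computing the edit distance is only $k^{1-o(1)}$ per operation. The results above suggest that fast queries might be compatible with $\tO(k)$ update time, or at least that lazy rebuilding should reduce $k^3$ to $k^2$.

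We rule out both possibilities, conditioned on the 4-Orthogonal Vectors conjecture. Our main result (Theorem~\ref{thm:main}) is that, for every parameter $1\le u\le \min(k^{2/3},m/k)$, a data structure with polynomial-time initialization has
\[
\text{query time at least } (uk)^{1-o(1)}\qquad\text{or}\qquad
\text{update time at least } \min\Big(m,\frac{k^{5/2}}{u},\frac{k^3}{u^2}\Big)^{1-o(1)}.
\]
The table below lists the two endpoints of this trade-off, up to subpolynomial factors.
\begin{center}
\begin{tabular}{l|c|c|c}
 & Upper bound & New lower bound & Tight for\\\hline
Update time, with $\tO(1)$-time queries & $\min(m,k^3)$ & $\min(m,k^{5/2})$ & $k\ge m^{2/5}$\\
Time of the slower operation & $\min(m,k^2)$ & $\min(m,k^{5/3})$ & $k\ge m^{3/5}$
\end{tabular}
\end{center}
The first row also applies to maintaining a single bit that says whether $P$ has an approximate occurrence in $T$. Thus, for $k\ge m^{2/5}$, the threshold gives no polynomial advantage, and one substitution costs nearly as much as reading both strings. For smaller $k$, the gaps in the table remain open.

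The $k^{5/2}$ bound is specific to the dynamic setting. A reduction that spends $\Omega(k)$ updates on setting up each static instance cannot prove a bound above $k^2$, because of the algorithm of~\cite{Koc}. Our reduction instead tests about $k^{5/2}$ triples of preprocessed vectors against a new vector after very few substitutions. It exploits the fact that displacing one period of a periodic text costs few edits but changes how the whole period meets the pattern.

Several ingredients are familiar. Splitting an instance to absorb the initialization time is standard in dynamic lower bounds~\cite{AV14}. Shifts of repetitive strings were used to enumerate tuples of vectors in~\cite{ABBK}. We also use padding to make insertions and deletions more expensive than substitutions, a cost regime studied in~\cite{GKKS}.

\section{Preliminaries}

\begin{definition}[Edit Distance]
The edit distance $\ed(Y,Y')$ is the minimum number of single-letter insertions, deletions, and substitutions that transform $Y$ into $Y'$. We write $\Occ_k(P,T)$ for the set of positions $i$ such that $\ed(P,T[i\dd j))\le k$ for some $j\ge i$.
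\end{definition}

We think of a sequence of edits as an \emph{alignment}, in which the letters that are not edited are \emph{matched}. Alignments can be split: for every factorization $Y=Y_1\cdots Y_r$, there is a factorization $Y'=Y'_1\cdots Y'_r$ with $\ed(Y,Y')=\sum_i\ed(Y_i,Y'_i)$. If the letter $\#$ does not occur in $Y$, then
\begin{equation}\label{eq:gap}
\ed(\#^g,Y)=\max(g,|Y|).
\end{equation}

\begin{definition}[Dynamic $k$-Edit Problem]
Maintain a pattern $P$ of length $m$ and a text $T$ of length $n\le 2m$ under two operations: $\Update$ substitutes one letter of $P$ or $T$, and $\Query(i)$ decides whether $i\in\Occ_k(P,T)$. In the \emph{decision version}, the query is instead $\Exists$, which decides whether $\Occ_k(P,T)\neq\emptyset$.
\end{definition}

We denote the update and query times by $U(n,k)$ and $Q(n,k)$. Our lower bounds clearly extend to queries that must also return the distance.

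\section{Upper Bounds}

This section records the two solutions against which we measure our lower bounds. Both follow directly from known results.

\begin{theorem}[Folklore]\label{thm:fastU}
The dynamic $k$-edit problem has a Las-Vegas solution with $U(n,k)=\tO(1)$ and $Q(n,k)=\tO(k^2)$ with high probability.
\end{theorem}
\begin{proof}
The dynamic strings of~\cite{GKKLS} support substitutions and longest common extension queries in $\tO(1)$ time. The Landau--Vishkin algorithm~\cite{LV} tests a fixed starting position using $\Oh(k^2)$ such queries.
\end{proof}

\begin{theorem}[Based on~\cite{CKM,Koc}]\label{thm:fastQ}
The dynamic $k$-edit problem and its decision version have a Las-Vegas solution with $U(n,k)=\tO(\min(m,k^3))$ and $Q(n,k)=\tO(1)$ with high probability.
\end{theorem}
\begin{proof}
On top of dynamic strings, the algorithm of~\cite{Koc} computes $\Occ_k(P,T)$ in $\tO(k^3)$ time, as $\Oh(k^3)$ disjoint arithmetic progressions with a common difference. We run it after each update and sort the progressions by residue and first term. A query is then a binary search.

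For the $\tO(m)$ bound, we follow~\cite{CKM}. Tiskin~\cite{Tis08,Tis15} showed that the boundary-to-boundary distances in the alignment graph of two strings of total length $\ell$ can be stored in $\tO(\ell)$ space with $\tO(1)$-time access, and that the representations for two adjacent graphs can be merged in $\tO(\ell)$ time. For every $j$, we store this representation for each pair of dyadic length-$2^j$ fragments of $P$ and $T$. A substitution affects $\Oh(1+m/2^j)$ pairs at level $j$, so all levels are repaired in $\tO(m)$ time. The top level gives access to the Monge matrix of the values $\ed(P,T[i\dd j))$. Its row minima take $\tO(m)$ time to compute~\cite{SMAWK} and answer all queries.
\end{proof}

\section{Lower Bounds}

Our lower bounds are based on the following problem; see~\cite{Wil,Vas}.

\begin{definition}[4-OV Problem]
Given sets $A,B,C,X\subseteq\{0,1\}^d$ of size $N$ each, decide whether some $(a,b,c,x)\in A\times B\times C\times X$ is \emph{orthogonal}, that is, satisfies $\sum_{j}a[j]b[j]c[j]x[j]=0$.
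\end{definition}

\begin{conjecture}[4-OV Conjecture]
For every constant $\eps>0$, no bounded-error randomized algorithm solves the 4-OV problem in $N^{4-\eps}d^{\Oh(1)}$ time.
\end{conjecture}

The 3SUM conjecture used in~\cite{CGKMU} has recently been refuted~\cite{AV26}. So has the Exponential Time Hypothesis (see~\cite{Fis}), whose strong form was the traditional argument for the orthogonal vectors conjectures. To our knowledge, the 4-OV conjecture itself remains open.

Most of this section is devoted to the following reduction.

\begin{proposition}\label{prp:red}
There is a constant $c_0$ with the following property. Let $A,B,C$ be multisets of vectors in $\{0,1\}^d$, of sizes $utw$, $w$, and $z$, respectively, where $u,t,w,z$ are positive integers with $w\ge400$ and $u\le\min(w^2,z)$. Let
\[k\ge c_0(utw+w^2+z)d^2\qquad\text{and}\qquad m\ge c_0(k+ztw^2d^3).\]
Then there are a text $T$ of length $\lceil\frac32m\rceil$, patterns $P_x$ of length $m$ for $x\in\{0,1\}^d$, all over a seven-letter alphabet, and a set $I$ of $\Oh(1+ztw^2d^3/k)$ positions, such that:
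\begin{enumerate}
\item any $P_x$ can be turned into any $P_{x'}$ by $\Oh(ud^3)$ substitutions, computable in $\Oh(ud^3)$ time;
\item if $(a,b,c,x)$ is orthogonal for some $(a,b,c)\in A\times B\times C$, then $\Occ_k(P_x,T)\cap I\ne\emptyset$;
\item otherwise, $\Occ_k(P_x,T)=\emptyset$.
\end{enumerate}
The text, the set $I$, and any one pattern can be constructed in $m\cdot d^{\Oh(1)}$ expected time. The patterns depend on $C$ only through its size.
\end{proposition}

It helps to keep in mind the case $u=1$, $t\approx w\approx\sqrt k$, and $z\approx k$, ignoring factors of $d$. The text is almost periodic. Its period has length $k$ and contains $\sqrt k$ \emph{spikes}, which encode $B$. Each vector of $C$ displaces a few periods by one step. The pattern follows the same period, except in a \emph{window} that spans $\sqrt k$ periods and encodes $A$. The window can be placed anywhere at a cost of $\Oh(k)$, and each triple in $A\times B\times C$ is tested by one of its placements.

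\subsection{Encoding the Vectors}

Let $D=c_1d$, where $c_1\ge 20000$ is a sufficiently large constant. We map all vectors to $\{\pm1\}^D$. Most coordinates are copied from fixed \emph{reference vectors}, which will penalize misaligned placements.

\begin{lemma}\label{lem:ref}
In $D^{\Oh(1)}$ expected time, one can find $b^*,c^*,x^*\in\{\pm1\}^D$ with the following property. For every function $\phi:\{\pm1\}^5\to\{-1,0,1\}$, interval $J\subseteq[0\dd D)$, and integers $j,r$, the sum
\[\sum_{h\in J}\phi\big(b^*[h],\,c^*[h],\,x^*[h],\,b^*[j+h],\,c^*[r+h]\big),\]
with indices taken modulo $D$, is within $D/100$ of its expectation for uniformly random vectors.
\end{lemma}
\begin{proof}
There are $\Oh(D^4)$ such sums. Each of the $3D$ signs appears in at most two terms of a sum. By McDiarmid's inequality, random vectors violate a given condition with probability $e^{-\Omega(D)}$. We sample vectors until all conditions hold, which can be checked in polynomial time.
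\end{proof}

Let $a^*[h]=b^*[h]c^*[h]x^*[h]$. The encodings $\hat a,\hat b,\hat c,\hat x$ of $a,b,c,x$ agree with $a^*,b^*,c^*,x^*$, respectively, on the coordinates $h\ge32d$. The first $32d$ coordinates are indexed by triples $(j,\Pi,\sigma)$ with $j\in[0\dd d)$, $\Pi\subseteq\{1,2,3,4\}$, and $\sigma\in\{\pm1\}$. If $v$ is the $i$th vector in the list $a,b,c,x$, then its encoding has the entry $(-1)^{v[j]}$ if $i\in\Pi$, and the entry $1$ otherwise. The entry of $\hat a$ is further multiplied by $\sigma(-1)^{|\Pi|+1}$, and the entry of $\hat b$ by $\sigma$.

We also use a \emph{default vector} $\hat a_0$. It equals $1$ on the first $32d$ coordinates, $-a^*[D-1]$ on the last coordinate, and $a^*$ elsewhere. Finally, we define
\[\val(\hat a,\hat b,\hat c,\hat x)=\frac12\sum_{h=0}^{D-1}\hat b[h]\big(\hat a[h]\hat c[h]\hat x[h]-1\big)\qquad\text{and}\qquad G=\frac12\sum_{h=32d}^{D-1}\big(1-b^*[h]\big).\]

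\begin{lemma}\label{lem:val}
We have $G\ge0.49D$. Moreover, for all $a,b,c,x\in\{0,1\}^d$,
\[\val(\hat a,\hat b,\hat c,\hat x)=G-16\sum_ja[j]b[j]c[j]x[j]\qquad\text{and}\qquad\val(\hat a_0,\hat b,\hat c,\hat x)=G-1.\]
\end{lemma}
\begin{proof}
The bound on $G$ follows from Lemma~\ref{lem:ref}. The coordinates $h\ge32d$ contribute $G$ to the first value and $G-1$ to the second one. On the remaining coordinates, every term that is odd in $\sigma$ cancels out. This leaves nothing in the second value. In the first value, each $j$ contributes $-\prod_{v}(1-(-1)^{v[j]})=-16a[j]b[j]c[j]x[j]$, where $v$ ranges over $a,b,c,x$.
\end{proof}

\subsection{Testing Triples by Rigid Shifts}

We first work with sequences over $\{-1,0,1\}$ and the $\ell_1$ distance. We set
\[s=wD,\qquad \rho=18w+27,\qquad q=s\rho,\qquad Z=(2t+20)s+1,\qquad L=(z+2u)D.\]

\paragraph{The text sequence.}
Let $\beta\in\{\pm1\}^s$ be the concatenation of the encodings of $B$. List the vectors of $C$, add $u$ copies of one of them at each end of the list, and let $\gamma\in\{\pm1\}^L$ be the concatenation of their encodings.

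The bi-infinite sequence $S^\circ$ has $S^\circ[j\rho]=\beta[j\bmod s]$ for every $j\in\mathbb Z$, and zeros elsewhere. It has period $q$. We call the entry at position $j\rho$ \emph{spike $j$}. For $r\in[0\dd L)$, \emph{run $r$} consists of the spikes $j\in[rZ\dd rZ+s)$. The sequence $S$ is obtained from $S^\circ$ by moving every spike of run $r$ by $\gamma[r]$ positions, for all $r\in [0\dd L)$.

\paragraph{The pattern sequences.}
We split $A$ into groups $A_{\ell,i}$ of $w$ vectors, where $\ell\in[0\dd u)$ and $i\in[0\dd t)$. For $v\in\{\pm1\}$, a \emph{slot} is the sequence
\[\langle v\rangle=(-v,\ 1,\ v,\ v,\ 1,\ -v,\ 1,\ 1,\ 1),\]
and its \emph{center} is its second entry. For a group $A_{\ell,i}=\{a_1,\ldots,a_w\}$ and $h\in[0\dd D)$, we define a \emph{block} of length $\rho$ in which the group alternates with the default vector:
\[W_{\ell,i,h}=1^9\,\langle\hat a_0[h]\rangle\langle\hat a_1[h]\rangle\langle\hat a_0[h]\rangle\langle\hat a_2[h]\rangle\cdots\langle\hat a_w[h]\rangle\langle\hat a_0[h]\rangle\,1^9.\]

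Now fix $x$. Let $o_h=0$ if $\hat x[h]=1$, and $o_h=3$ otherwise. The \emph{segment} $F_\ell$ consists of $D$ \emph{zones} of length $Z\rho$. For each $i\in[0\dd t)$, zone $h$ contains the block $W_{\ell,i,h}$ at offset $(2i+2)q-o_h$ and the negated block $-W_{\ell,i,h}$ at offset $(2i+3)q-o_h$. We give these blocks the \emph{numbers} $2i+2$ and $2i+3$ and call them a \emph{pair}. All other entries are zeros. From the last segment $F_{u-1}$ only, we remove the final $10q$ zeros.

For a shift $\delta\in\mathbb Z$, we define
\[\dist_\ell(\delta)=\sum_{y=0}^{|F_\ell|-1}\big|F_\ell[y]-S[y+\delta]\big|.\]
Write $\delta=j\rho-p$ with $p\in[0\dd\rho)$. The shift is \emph{proper} if $j$ is a multiple of $D$, position $p$ of a block is the center of a slot, and spike $j+(2i+2)s$ belongs to run $r$ for some $i\in[0\dd t)$ and some multiple $r$ of $D$. A proper shift \emph{selects} three encoded vectors: the vector $\hat a$ stored in that slot for the group $A_{\ell,i}$ (possibly $\hat a_0$), the vector $\hat b$ starting at $\beta[j\bmod s]$, and the vector $\hat c$ starting at $\gamma[r]$.

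\begin{lemma}\label{lem:rigid}
Let $K_\ell=2Dt\rho+|F_\ell|/\rho-2Dt-2(G-1)$.
\begin{enumerate}
\item If $\delta$ is proper and selects $\hat a,\hat b,\hat c$, then $\dist_\ell(\delta)=K_\ell+2\big(G-1-\val(\hat a,\hat b,\hat c,\hat x)\big)$.
\item If $\delta$ is not proper, then $\dist_\ell(\delta)\ge K_\ell$.
\item For any two shifts, the sums defining $\dist_\ell$, restricted to the same interval of positions $y$, differ by at most $20D$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{hit} is a position where the two sequences have equal non-zero entries. The $\ell_1$ distance is the total number of non-zero entries in both sequences minus twice the number of hits. The segment has $2Dt\rho$ non-zero entries. It faces $|F_\ell|/\rho$ spikes of $S$, with an error of at most $2$ that can only occur if $p\in\{0,\rho-1\}$.

In $S^\circ$, each block faces exactly one spike. The two blocks of a pair face equal spikes at the same position, so each pair has exactly one hit. Thus, there are $Dt$ hits against $S^\circ$ for every shift. Let $Dt+g$ be the number of hits against $S$. By Lemma~\ref{lem:val}, claims (a) and (b) follow once we show that $g=\val(\hat a,\hat b,\hat c,\hat x)$ for proper shifts and $g\le0.4D$ for all other shifts.

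In both $S$ and $S^\circ$, block number $i'$ of zone $h$ can only face the spikes $j+e+i's+hZ$ with $e\in\{-1,0,1\}$. For a fixed $e$, at most one $i'\in[2\dd2t+2)$ satisfies $(j+e+i's)\bmod Z<s$. This gives the following observation.
\begin{itemize}
\item[($*$)] For a fixed $e$, at most one block number $i'$ corresponds to moved spikes. In zone $h$, the spike of this block belongs to run $r+h$ if that run exists, and is not moved otherwise. Neither $i'$ nor $r$ depends on $h$.
\end{itemize}

\emph{Case 1: $1\le p\le\rho-5$.} Every block of zone $h$ faces only its spike with $e=0$, which in $S^\circ$ is at position $p+o_h$ of the block. If ($*$) provides no block number, then $g=0$. Otherwise, let $i'\in\{2i+2,2i+3\}$ and $r$ be as in ($*$), and write $W_h=W_{\ell,i,h}$. Since $Z\equiv1\pmod s$, we have
\begin{equation}\label{eq:gain}
g=\frac{(-1)^{i'}}2\sum_{h\in J}\beta[(j+h)\bmod s]\cdot\Big(W_h\big[p+o_h+\gamma[r+h]\big]-W_h[p+o_h]\Big),
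\end{equation}
where $J$ is the interval of those $h\in[0\dd D)$ for which $r+h\in[0\dd L)$. If the shift is proper, then $J=[0\dd D)$, and the two entries of $W_h$ are $\hat a[h]\hat c[h]\hat x[h]$ and $1$. Hence, $g=\val(\hat a,\hat b,\hat c,\hat x)$.

Suppose that the shift is not proper and $J\neq\emptyset$. In~\eqref{eq:gain}, replace every encoded vector, including $\hat a_0$, by its reference vector. This alters at most $97d$ terms, so it changes the value by at most $194d\le D/100$. The new expression has the form considered in Lemma~\ref{lem:ref}. It therefore suffices to show that, for random reference vectors, each $h$ contributes at most $\frac38$ in expectation.

Each entry $W_h[y]$ is now either $\epsilon_y a^*[h]$ for a fixed sign $\epsilon_y$, or the constant $1$, in which case we put $\epsilon_y=0$. If $D\nmid j$, then $b^*[j+h]$ is independent of the other factor, and the expectation is~$0$. If $D\mid j$, then $b^*[h]W_h[y]$ is either $b^*[h]$ or $\epsilon_yc^*[h]x^*[h]$. The index $y$ does not depend on $b^*$, so the expectation is $0$ unless $y$ depends on $c^*[h]$. This requires $D\mid r$, and then the expected contribution is
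\[\frac{(-1)^{i'}}8\,(\epsilon_{p+1}-\epsilon_{p-1}+\epsilon_{p+2}-\epsilon_{p+4}).\]
If $p$ is not a center, then $\epsilon_{p+1}$ or $\epsilon_{p+2}$ is zero, and this value is at most $\frac38$. If $p$ is a center, then $i'$ is odd because the shift is not proper, and the value is $-\frac12$.

\emph{Case 2: $p=0$ or $p\ge\rho-4$.} The shift is not proper, and spikes face blocks only within their constant margins of length $9$. A moved spike can thus create a new hit only by entering a block from outside. This requires either $p+o_h\equiv-1\pmod\rho$ and a move by $+1$, or $p+o_h\equiv0\pmod\rho$ and a move by $-1$. For a given $p$, at most one combination of $\hat x[h]$ and the direction qualifies, and it determines $e$. By ($*$), $g$ is at most the number of zones $h$ in which $(\hat x[h],\gamma[r+h])$ takes one particular value, for some fixed $r$. Passing to the reference vectors and using Lemma~\ref{lem:ref}, we get $g\le D/4+2D/100$.

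It remains to prove (c). For two shifts, the numbers of spikes facing an interval differ by at most $5$. The numbers of hits against $S^\circ$ differ by at most $2$, because the endpoints of the interval cut at most two pairs. By ($*$), replacing $S^\circ$ with $S$ changes the number of hits by at most $3D$ for each shift. The total difference is at most $5+2(2+6D)\le20D$.
\end{proof}

\subsection{From Rigid Shifts to Edit Distance}

Let $\lambda=200D$. We encode each entry of a sequence by a \emph{cell} of $\lambda$ letters:
\[E(1)=\mathtt{23\,10\,45\,0}^{\lambda-6},\qquad E(-1)=\mathtt{23\,01\,45\,0}^{\lambda-6},\qquad E(0)=\mathtt{23\,00\,45\,0}^{\lambda-6}.\]
The letters $\mathtt2,\mathtt3,\mathtt4,\mathtt5$ are called \emph{marks}. The Hamming distance between $E(v)$ and $E(v')$ is $|v-v'|$. We extend $E$ to sequences by concatenation.

Changing $\hat x[h]$ moves all the blocks of zone $h$ by three cells. To achieve this with few substitutions, we use the \emph{stretched cell} $\mathtt{23\,0\#0\,45\,0}^{\lambda-6}$, which has length $\lambda+1$. The string $H_\ell$ is obtained from $E(F_\ell)$ by stretching $3\lambda$ consecutive zero cells in each zone. In zone $h$, these cells start at offset $0$ if $\hat x[h]=-1$, and at offset $(2t+3)q$ if $\hat x[h]=1$.

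The $3\lambda$ stretched cells are exactly as long as $3\lambda+3$ ordinary ones. Consequently, the blocks occupy the same letters of $H_\ell$ for both values of $\hat x[h]$, and the two versions of the zone differ only within two intervals of $\Oh(\lambda^2)$ letters.

The next lemma shows that general alignments are no better than rigid shifts.

\begin{lemma}\label{lem:edit}
For every shift $\delta$, we have $\ed\big(H_\ell,E(S[\delta\dd\delta+|F_\ell|))\big)\le\dist_\ell(\delta)+3\lambda D$. Conversely, every fragment $Y$ of $E(S)$ satisfies
\[\ed(H_\ell,Y)\ge\min_\delta\dist_\ell(\delta)+3\lambda D+\tfrac18\max\big(0,\,|Y|-\lambda|F_\ell|-8\big).\]
\end{lemma}
\begin{proof}
For the first claim, delete the $3\lambda D$ letters $\#$ and substitute the mismatching letters.

For the second claim, split an optimal alignment so that cell $y$ of $H_\ell$ is aligned with a fragment $Y_y$ at cost $\cost(y)$. Let $f_y=1$ if the cell is stretched, and $f_y=0$ otherwise. Only zero cells are stretched, so $|F_\ell[y]-v|+f_y\le2$ for every $v\in\{-1,0,1\}$. Call the cell \emph{cheap} if $\cost(y)\le3$, and \emph{expensive} otherwise. Let $R$ be the total cost of the expensive cells.

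A cheap cell has a matched mark, say in cell $y+\delta_y$ of $E(S)$. Both endpoints of $Y_y$ are then within $4$ letters of the endpoints of that cell, so $\delta_y$ is well defined. We claim that
\begin{equation}\label{eq:cell}
\cost(y)\ge\big|F_\ell[y]-S[y+\delta_y]\big|+f_y.
\end{equation}
This is immediate if $\cost(y)\ge2$. Otherwise, one of $\mathtt2,\mathtt3$ and one of $\mathtt4,\mathtt5$ are matched. For an ordinary cell, the two strings between these marks have equal lengths and are aligned with at most one edit. They are thus aligned position by position, which gives~\eqref{eq:cell}. For a stretched cell, the only edit must be the deletion of $\#$, so $S[y+\delta_y]=0$ and~\eqref{eq:cell} holds again.

Each expensive cell inherits $\delta_y$ from the closest preceding cheap cell, or from the first cheap cell if none precedes it. If there are no cheap cells, we put $\delta_y=0$. An expensive cell satisfies~\eqref{eq:cell} with a slack of at least $\frac12\cost(y)$. Therefore,
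\[\ed(H_\ell,Y)\ge\sum_y\big|F_\ell[y]-S[y+\delta_y]\big|+3\lambda D+\tfrac12R.\]

Consider two consecutive cheap cells whose shifts differ by $\Delta\neq0$, and let $R'$ be the total cost of the cells between them. There are at most $R'/4$ such cells, each with at most one extra letter. Comparing lengths gives $\lambda|\Delta|\le\frac54R'+8$, and hence $\lambda|\Delta|\le2R'$. It follows that $\delta_y$ changes at most $2R/\lambda$ times. By Lemma~\ref{lem:rigid}(c), the sum above is at least $\dist_\ell(\delta_0)-20D\cdot2R/\lambda=\dist_\ell(\delta_0)-\frac15R$. We conclude that
\[\ed(H_\ell,Y)\ge\dist_\ell(\delta_0)+3\lambda D+\tfrac14R.\]
Finally, we add up the bounds $\lambda|\Delta|\le2R'$ and account in the same way for the cells before the first and after the last cheap cell. This gives $|Y|-\lambda|F_\ell|\le2R+8$ and completes the proof.
\end{proof}

\subsection{The Pattern and the Text}

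\begin{proof}[Proof of Proposition~\ref{prp:red}]
We define the \emph{window}
\[H=\#^{\lambda q}\,H_0\,\#^{9\lambda}\,H_1\,\#^{9\lambda}\cdots\#^{9\lambda}\,H_{u-1}\,\#^{\lambda q}\]
and the numbers
\[K=2\lambda q+9\lambda(u-1)+\sum_{\ell=0}^{u-1}(K_\ell+3\lambda D),\qquad k_0=K-2+2\lambda(L-uD),\qquad\Lambda=\lambda LZ\rho.\]
These numbers do not depend on $x$. We have $k_0=\Oh((utw+w^2+z)d^2)$ and $|H|\le\Lambda=\Oh(ztw^2d^3)$. For a large enough $c_0$, we thus have $k\ge2k_0$ and $k,\Lambda\le m/10$.

The text $T$ is the fragment of $E(S)$ of length $\lceil\frac32m\rceil$ centered at the beginning of cell $0$. The pattern is
\[P_x=\#^{k-k_0}P',\qquad\text{where}\qquad P'=P_{\mathrm{left}}\,H\,P_{\mathrm{right}}.\]
Here, $P_{\mathrm{left}}$ consists of the $\lfloor m/2\rfloor$ letters of $E(S^\circ)$ that precede cell $0$. The string $P_{\mathrm{right}}$ is the fragment of $E(S^\circ)$ that starts at cell $0$ and makes $|P_x|=m$; its length exceeds $\Lambda$. Changing $x$ takes $\Oh(\lambda^2)$ substitutions in each of the $uD$ zones, which proves (a). The claims on the construction time and on the dependence on $C$ are immediate.

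\medskip\noindent\emph{Proof of (b).}
Let $(a,b,c,x)$ be orthogonal. Suppose that $a\in A_{\ell,i}$ is stored in the slot with center $p$, and that $\hat c$ starts at $\gamma[r]$, outside the added copies. Run $r$ contains a spike of every residue modulo $s$. Hence, we can choose $j$ so that spike $j+(2i+2)s$ belongs to run $r$ and $\hat b$ starts at $\beta[j\bmod s]$. We place each segment $F_{\ell'}$ at the shift
\[\big(j+(\ell'-\ell)DZ\big)\rho-p_{\ell'},\qquad\text{where}\qquad p_{\ell'}=\begin{cases}p+9&\text{if }\ell'<\ell,\\p&\text{if }\ell'=\ell,\\p-9&\text{if }\ell'>\ell.\end{cases}\]
Thanks to the added copies in $\gamma$, all these shifts are proper. The shift of $F_\ell$ selects $\hat a,\hat b,\hat c$, and every other shift selects the default vector. By Lemmas~\ref{lem:val} and~\ref{lem:rigid}, the distances are $K_\ell-2$ and $K_{\ell'}$, respectively.

Consecutive segments are $0$ or $9$ cells apart. We extend the range covered by the segments by fewer than $q$ cells on each side, so that it starts and ends at multiples of $q$. By~\eqref{eq:gap} and Lemma~\ref{lem:edit}, the window $H$ aligns with this range at cost at most $K-2$.

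Each zone faces one entire run, which lies within $q$ cells of its block number $2i+2$. The runs are $Z\rho>(2t+20)q$ cells apart, so the other $L-uD$ runs are more than $q$ cells away from the range. As $S^\circ$ has period $q$, the strings $P_{\mathrm{left}}$ and $P_{\mathrm{right}}$ agree with the text on both sides of the range, except at these runs. Each run costs at most $2\lambda$: we insert one zero cell and delete another. In total, $P'$ aligns with a fragment of $T$ at cost at most $k_0$.

The range starts among the first $\Lambda$ letters from cell $0$, so this fragment starts in a fixed interval of $\Lambda$ positions of $T$. Extend this interval by $k$ positions to the left, and let $I$ consist of the multiples of $k-k_0$ in it. Then $|I|=\Oh(1+\Lambda/k)$. By~\eqref{eq:gap}, the prefix $\#^{k-k_0}$ of $P_x$ bridges the distance from the closest preceding position of $I$ at cost $k-k_0$. This position belongs to $\Occ_k(P_x,T)$.

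\medskip\noindent\emph{Proof of (c).}
Suppose that there is no orthogonal quadruple, yet $\Occ_k(P_x,T)\neq\emptyset$. By~\eqref{eq:gap}, some fragment $Y$ of $T$ satisfies $\ed(P',Y)\le k_0$. We split it as $Y=Y_{\mathrm{left}}Y_HY_{\mathrm{right}}$ according to the three parts of $P'$.

First, we bound the cost of the window. Lemmas~\ref{lem:val} and~\ref{lem:rigid} give $\dist_\ell(\delta)\ge K_\ell$ for all $\ell$ and $\delta$. Since $10u\le10w^2\le q$, we have
\[2\lambda q+9\lambda(u-1)+\sum_\ell(\lambda|F_\ell|+8)\le\lambda(uDZ\rho-7q).\]
Let $e=\max\big(0,|Y_H|-\lambda(uDZ\rho-7q)\big)$. Applying~\eqref{eq:gap} and Lemma~\ref{lem:edit} to the factors of $H$, we get
\[\ed(H,Y_H)\ge K+\tfrac18e.\]

Next, we bound the cost of the runs outside the window. The \emph{neighborhood} of run $r$ is the fragment $E(S[(rZ-s)\rho\dd(rZ+2s)\rho))$. It contains three groups of $s$ spikes, of which only the middle one is moved. We claim that its edit distance to every fragment of $E(S^\circ)$ is at least $2\lambda$. Consider an alignment of cost less than $2\lambda\le s$. In each group, the cell of some spike is matched without any edit, necessarily to the cell of a spike of $S^\circ$. The latter cells start at multiples of $\lambda\rho$. Hence, the offset of the alignment modulo $\lambda\rho$ goes from $0$ to $\pm\lambda$ and back to $0$. This takes at least $2\lambda$ insertions and deletions, a contradiction.

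The neighborhoods are disjoint and lie within $\Lambda\le m/10$ letters of the center of $T$. As $|Y|\ge|P'|-k_0=m-k$, all of them are contained in $Y$. They have length $3\lambda q$ and start $\lambda Z\rho$ letters apart. The number of neighborhoods contained in neither $Y_{\mathrm{left}}$ nor $Y_{\mathrm{right}}$ is therefore at most
\[\left\lceil\frac{|Y_H|+3\lambda q}{\lambda Z\rho}\right\rceil\le uD+\left\lceil\frac{e-4\lambda q}{\lambda Z\rho}\right\rceil\le uD+\frac e{4\lambda q},\]
where we used $Z\rho\ge4q$. Each of the other neighborhoods costs at least $2\lambda$. Altogether,
\[\ed(P',Y)\ge K+\frac e8+2\lambda(L-uD)-\frac e{2q}\ge k_0+2,\]
which is a contradiction.
\end{proof}

\subsection{Trade-off between Update Time and Query Time}

We can now prove the main result. In the statements below, the algorithm may be randomized with bounded error, and its running times may be amortized.

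\begin{theorem}\label{thm:main}
Let $p,\eps>0$, $0<\kappa<1$, and $0\le\tau\le\min(\frac23\kappa,1-\kappa)$ be constants. Suppose that a dynamic $k$-edit algorithm solves instances with $k=\lceil m^\kappa\rceil$ using $\Oh(m^p)$-time initialization and
\[U(n,k)=\Oh\Big(\min\Big(m,\frac{k^{5/2}}{m^\tau},\frac{k^3}{m^{2\tau}}\Big)^{1-\eps}\Big),\qquad Q(n,k)=\Oh\big((km^\tau)^{1-\eps}\big).\]
Then the 4-OV conjecture fails. This holds even if the alphabet has seven letters and only the pattern is updated.
\end{theorem}
\begin{proof}
We may assume that $p\ge2$ and $\eps\le1$. Given a 4-OV instance with sets of size $N$, we define
\[\bar m=N^{1/p},\qquad\bar k=\bar m^\kappa,\qquad\bar u=\bar m^\tau,\qquad\mu=\min\Big(\frac{\bar m}{\bar k},\frac{\bar k^{3/2}}{\bar u},\frac{\bar k^2}{\bar u^2}\Big).\]
The bounds on $\tau$ give $1\le\bar u\le\min(\mu,\bar k)$. We choose
\[u=\lceil\bar u\rceil,\qquad z=\lceil\bar k\rceil,\qquad w=400\Big\lceil\sqrt{\min(\mu,\bar k)}\Big\rceil,\qquad t=\lceil\mu/w^2\rceil.\]
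Then $u\le\min(w^2,z)$, $w^2=\Oh(\bar k)$, and $tw^2=\Theta(\mu)$. We also have $utw=\Oh(\bar k)$. Indeed, if $\mu\le\bar k$, then $utw=\Oh(\bar u\sqrt\mu)$, and otherwise $utw=\Oh(\bar u\mu/\sqrt{\bar k})$. Thus, the assumptions of Proposition~\ref{prp:red} hold for some $m=\Theta(\bar m\,d^{3/\kappa})$ and $k=\lceil m^\kappa\rceil$.

We split $A$, $B$, and $C$ into parts of sizes $utw$, $w$, and $z$, repeating vectors to fill the last parts. There are $\Oh(N^3/(\bar u\mu\bar k))$ triples of parts. For each triple, we initialize the algorithm on the instance from Proposition~\ref{prp:red}. Then, for every $x\in X$, we turn the pattern into $P_x$ and query all positions of $I$. Some answer is positive if and only if the 4-OV instance contains an orthogonal quadruple. The operations do not depend on the answers, so $\Oh(\log N)$ independent repetitions make all answers correct with high probability.

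Up to factors of $d^{\Oh(1)}\log N$, an initialization costs $N$, and each vector $x$ costs
\[\bar u\,(\mu\bar k)^{1-\eps}+\mu\,(\bar u\bar k)^{1-\eps}\le2\,\bar u\mu\bar k^{1-\eps}.\]
The total running time is therefore $N^4\,\bar k^{-\eps}d^{\Oh(1)}\log N=N^{4-\kappa\eps/p}d^{\Oh(1)}\log N$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $0<\kappa<1$ and $\eps>0$ be constants. Unless the 4-OV conjecture fails, no algorithm for $k=\lceil m^\kappa\rceil$ with polynomial-time initialization supports any of the following:
\begin{enumerate}
\item $\Update$ in $\Oh(\min(m,k^{5/2})^{1-\eps})$ time and $\Query$ in $\Oh(k^{1-\eps})$ time;
\item both $\Update$ and $\Exists$ in $\Oh(\min(m,k^{5/2})^{1-\eps})$ time;
\item both $\Update$ and $\Query$ in $\Oh(\min(m,k^{5/3})^{1-\eps})$ time.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (a) and (c) are Theorem~\ref{thm:main} with $\tau=0$ and $\tau=\min(\frac23\kappa,1-\kappa)$, respectively. For (b), we repeat the proof with $\tau=0$ and replace the queries at the positions of $I$ by one call to $\Exists$.
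\end{proof}

By Theorem~\ref{thm:fastQ}, the update bounds in (a) and (b) are optimal up to subpolynomial factors for $\kappa\ge\frac25$, and the bound in (c) is optimal for $\kappa\ge\frac35$.

\subsection{Lower Bound for \texorpdfstring{$m\ll n$}{Long Texts}}

If the text is much longer than the pattern, it can be covered by $\Oh(\frac nm)$ overlapping fragments of length $\Oh(m)$. The approach of Theorem~\ref{thm:fastQ} then handles a pattern update in $\tO(\frac nm\min(m,k^3))$ time. The factor $\frac nm$ carries over to the lower bound, so $\tO(n)$ update time is essentially optimal for $k\ge m^{2/5}$.

\begin{theorem}
Let $\eps>0$, $0<\kappa<1$, and $\nu>1$ be constants. Suppose that a dynamic $k$-edit algorithm solves instances with $k=\lceil m^\kappa\rceil$ and $n=\lceil m^\nu\rceil$ using polynomial-time initialization, pattern updates in $\Oh\big((\frac nm\min(m,k^{5/2}))^{1-\eps}\big)$ time, and queries in $\Oh(k^{1-\eps})$ time. Then the 4-OV conjecture fails.
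\end{theorem}
\begin{proof}
Let the initialization take $\Oh(n^p)$ time, where $p\ge2$. We follow the proof of Theorem~\ref{thm:main} with $\tau=0$ and $\bar m=N^{1/(p\nu)}$, but we process $g=\lfloor\bar m^{\nu-1}\rfloor$ parts of $C$ at once. With common reference vectors, their instances share the patterns $P_x$. We concatenate the $g$ texts, separating them by $k+1$ copies of a new letter. If the constant factor in $m$ is large enough, the result has length at most $n$, and we pad it with the same letter.

A fragment within distance $k$ of $P_x$ cannot contain a whole separator, and trimming the new letters from its ends does not increase the distance. Hence, $P_x$ has an approximate occurrence in the concatenation only if it has one in some individual text. For each $x$, we query the positions of $I$ in all $g$ texts. This tests $\Theta(g\mu\bar k)$ triples at a cost of $(g\mu\bar k)^{1-\eps}+g\mu\bar k^{1-\eps}$, up to factors of $d^{\Oh(1)}\log N$. The total running time is again $N^4\,\bar k^{-\eps}d^{\Oh(1)}\log N$.
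\end{proof}

\end{document}
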